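# Preserving $n$-localization in countable support iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $n$-localization is preserved at the limit stages of every countable support iteration of proper forcings. In fact, if the earlier stages have the Sacks property, every real that first appears at a limit stage is a branch of a ground-model binary tree. We then isolate a strengthening of $n$-localization that is preserved by all proper countable support iterations. It is equivalent to $n$-localization for forcings with a weak fusion strategy and for wide classes of definable forcings. Finally, we construct a two-step iteration of proper forcings with 2-localization that fails $k$-localization for every $k$.

## 1. Introduction

Fix $n\ge2$. A tree $T\subseteq\omega^{<\omega}$ is *$n$-ary* if each node has at most $n$ immediate successors. A forcing has the *$n$-localization property* [NR] if every real $x\in\omega^\omega$ of the extension is a branch of a ground-model $n$-ary tree. We write CS for countable support.

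### Previous results

Shelah [S1] proved that proper CS iterations preserve the weaker Sacks property. For $n$-localization, the best results known to me are the following.

* Rosłanowski [R] obtained $n$-localization for CS iterations whose iterands have "uniformly nice" winning strategies in certain $n$-branching fusion games. He also obtained preservation at limit stages for iterands with "nice" strategies. He asked whether all proper CS iterations preserve $n$-localization, and whether this holds for classes such as the Suslin$^+$ forcings.
* Rosłanowski and Steprāns [RS] added $n$-Silver forcing to the permitted iterands.
* Zapletal [Z1] proved preservation for suitably definable proper forcings. His general theorem uses large cardinals, which can be avoided for simply definable ideals. He also showed that unrestricted preservation fails, by factoring 4-Silver forcing into two steps. That composite still has 4-localization. (I recall these last details from memory; they are not used below.)

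Each of these positive results assumes a fusion strategy or definability, even at limit stages.

### New results

**Theorem A.** Let $\langle P_\alpha,\dot Q_\alpha:\alpha<\delta\rangle$ be a CS iteration of proper forcings, with $\delta$ a limit ordinal. Suppose each $P_\alpha$, $\alpha<\delta$, has the Sacks property. Then every real in
$$V[G_\delta]\setminus\bigcup_{\alpha<\delta}V[G_\alpha]$$
is a branch of a binary tree in $V$. In particular, if every $P_\alpha$, $\alpha<\delta$, has $n$-localization, then so does $P_\delta$.

For successor stages we use a forcing version of property (M) of [BRS].

**Definition.** A *steering pair* for a name $\dot x$ for a real, below a condition $p$, consists of a finitely branching tree $T$ and a continuous map $\pi:[T]\to2^\omega$ such that
$$\forall c\in2^\omega\ \exists q\le p\quad q\Vdash \dot x\in[T]\text{ and }\pi(\dot x)=\check c .$$
A forcing is *steerable* if such a pair exists whenever $p\Vdash\dot x\notin V$. It is *$n$-steerable* if $T$ can always be chosen $n$-ary.

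**Theorem B.** A CS iteration of proper steerable forcings with $n$-localization is steerable and has $n$-localization.

Consider the following game below a condition $p$. In round $i<\omega$, Generic announces an integer $k_i\ge1$. Then, $k_i$ times in succession, she plays some $p_{i,l}\le p$ and Antigeneric answers with $q_{i,l}\le p_{i,l}$. Generic wins if there is $q\le p$ below which every set $\{q_{i,l}:l<k_i\}$ is predense. A forcing has *finite fusion* if Generic has a winning strategy below every condition.

The weakest game property in [R], the $\ominus_m$-property, implies finite fusion for every $m$: play its initial round privately and forget its restrictions on Generic.

**Theorem C.** A proper forcing $Q$ is steerable in each of the following cases.

1. $Q$ adds no reals.
2. $Q$ has finite fusion.
3. $Q$ has the Sacks property, and one of the following holds.
   * (a) $Q$ is Suslin: its set of conditions, its order and its incompatibility relation are analytic.
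   * (b) $Q$ is the forcing $P_I$ of Borel sets positive for a $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ $\sigma$-ideal $I$.
   * (c) The set of conditions and the order are analytic, as for Suslin$^+$ forcing. Moreover, either $\omega_1^{L[a]}<\omega_1$ for all reals $a$, or the reinterpreted $Q$ has the Sacks property after forcing with $\mathrm{Col}(\omega,2^{\aleph_0})$.
   * (d) $Q$ is a poset of reals, or $Q=P_I$. The poset, respectively the set of Borel codes for members of $I$, lies in an inner model of $\mathrm{ZF+DC+AD}$ containing all reals.

**Corollary.** Suppose each iterand of a proper CS iteration is forced to fall under Theorem C. Then the iteration has $n$-localization if and only if each iterand is forced to have it.

The "only if" direction is trivial, and the "if" direction follows from Theorems B and C.

The corollary contains the $n$-localization theorems for iterations in [R] and [RS], given their one-step cases. It needs no niceness, no uniformity and no bound on the branching in the game. It also allows strategic iterands, definable iterands and arbitrary proper iterands adding no reals to be mixed in one iteration. Even iterations of the last kind alone can add reals [KS].

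For Suslin proper forcings, Rosłanowski's question therefore has a positive answer in ZFC. The same holds for Suslin$^+$ forcings whose Sacks property persists to generic extensions. I do not know whether the extra assumption in 3(c) can be removed.

Finally, without steerability no finite bound survives.

**Theorem D.** There are a proper forcing $Q_0$ with 2-localization and a $Q_0$-name $\dot Q_1$ for a ccc forcing with 2-localization such that $Q_0*\dot Q_1$ fails $k$-localization for every $k$.

## 2. Preliminaries and a decoding tree

Stronger conditions are smaller. Closed sets and continuous maps are reinterpreted in extensions.

The *Sacks property* says that for each sequence $f$ of hereditarily finite sets in the extension there is $\varphi\in V$ with $f(i)\in\varphi(i)$ and $|\varphi(i)|\le i+1$ for all $i$. It is standard that any positive ground-model bound tending to infinity gives the same notion. Hence $n$-localization implies the Sacks property.

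For $r\in P_\delta$ and $s\le r{\restriction}\alpha$ in $P_\alpha$, write $s\wedge r=s\cup r{\restriction}[\alpha,\delta)$. We use the following standard facts on proper CS iterations [A, S1]. Here $N\prec H(\chi)$ is countable and contains the iteration, and $\alpha<\beta$ belong to $N$.

* **(F1)** If $G_\alpha$ contains an $(N,P_\alpha)$-generic condition, then $N[G_\alpha]\prec H(\chi)^{V[G_\alpha]}$ and $N[G_\alpha]\cap V=N$.
* **(F2)** Suppose $q$ is $(N,P_\alpha)$-generic and forces that $\dot r\in N\cap P_\beta$ and $\dot r{\restriction}\alpha\in G_\alpha$. Then some $(N,P_\beta)$-generic $q'$ with $q'{\restriction}\alpha=q$ forces $\dot r\in G_\beta$.
* **(F3)** For limit $\delta$, we have $r\in G_\delta$ iff $r{\restriction}\xi\in G_\xi$ for all $\xi<\delta$. No real first appears at a limit stage of uncountable cofinality.

**Lemma 2.1.** A forcing is $n$-steerable iff it is steerable and has $n$-localization.

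*Proof.* The forward direction is a density argument, since ground-model reals are trivially localized. Conversely, extend $p$ to force $\dot x\in[S]$ with $S$ $n$-ary. Take a steering pair $(T,\pi)$ below this extension and restrict it to $T\cap S$. ∎

Call a set of nodes *$n$-ary* if the tree it generates is $n$-ary. Suppose each member $u$ of an $n$-ary antichain is replaced by an $n$-ary antichain, possibly empty, of proper extensions of $u$. The result is again an $n$-ary antichain. We call this *grafting*. If grafting is repeated $\omega$ times, the union of all the antichains is $n$-ary, because each step attaches $n$-ary trees at leaves.

Put $J_i=\{0,\dots,2^i-1\}$ and $L_i=J_{i+1}\times\{0,1\}$. An *$i$-block* is a function from a finite $n$-ary antichain, possibly empty, into $L_i$. A *codebook* is a family $E=\langle e_{i,j}:i<\omega,\ j\in J_i\rangle$ in which each $e_{i,j}$ is an $i$-block. Write $E_i=\{e_{i,j}:j\in J_i\}$.

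A *run* of $E$ is a finite or infinite sequence $(u_0,j_0),(u_1,j_1),\dots$ such that $(u_0,j_0)=(\emptyset,0)$ and
$$u_i\subsetneq u_{i+1}\in\operatorname{dom}e_{i,j_i},\qquad e_{i,j_i}(u_{i+1})=(j_{i+1},\varepsilon_i).$$
Its *output* is $\langle\varepsilon_0,\varepsilon_1,\dots\rangle$, and its *length* is the length of its output. Thus each node of a run says which block is to be used next.

**Lemma 2.2.** The tree $T_E$ generated by the nodes of all runs is $n$-ary. Each branch of $T_E$ is the union of the nodes of a unique infinite run. The map $\rho_E:[T_E]\to2^\omega$ giving the output of this run is continuous.

*Proof.* Let $A_i$ be the set of last nodes of runs of length $i$. By induction, $A_i$ is a finite antichain, each of its members determines its run, and $A_{i+1}$ arises from $A_i$ by grafting. So $T_E$ is $n$-ary. Every sufficiently long node of $T_E$ extends a member of $A_i$. Hence each branch extends exactly one member of $A_i$, and this member determines the first $i$ steps of the run. ∎

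## 3. Limit stages

Theorem A follows by density from the next statement.

**Theorem 3.1.** Under the hypotheses of Theorem A, suppose $p\in P_\delta$ forces that $\dot x$ is a real lying in no $V[G_\alpha]$, $\alpha<\delta$. Then $\dot x$ has a steering pair below $p$ whose tree is binary.

*Proof.* All blocks in this proof are binary. By (F3), fix $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$. An expression $r\Vdash u\subseteq\dot x$ always refers to $P_\delta$ over $V$.

**Step 1: schemes.** For $\alpha<\delta$, define in $V[G_\alpha]$
$$R_\alpha=\{r\in P_\delta:r\le p,\ r{\restriction}\alpha\in G_\alpha\}.$$

**(R1)** If $D\in V$ is dense in $P_\delta$ below $r\in R_\alpha$, then $D\cap R_\alpha$ has an element below $r$.

Indeed, the restrictions to $\alpha$ of the members of $D$ below $r$ are dense below $r{\restriction}\alpha$.

**(R2)** Every $r\in R_\alpha$ has two extensions in $R_\alpha$ that force incomparable initial segments of $\dot x$.

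Otherwise, by (R1),
$$y=\bigcup\{u:\text{some }r'\le r\text{ in }R_\alpha\text{ forces }u\subseteq\dot x\}$$
is a real of $V[G_\alpha]$. If $s\le r{\restriction}\alpha$ forces this, then $s\wedge r\Vdash\dot x=\dot y$, contrary to the choice of $p$.

Let $\Sigma(i,l)=\prod_{i\le k<l}L_k$. An *$\alpha$-scheme at level $i$* is a family
$$\Big\langle(r_\sigma,u_\sigma):\sigma\in\bigcup_{l\ge i}\Sigma(i,l)\Big\rangle\in V[G_\alpha]$$
such that, for every $\sigma\in\Sigma(i,l)$:

* $r_\sigma\in R_\alpha$ and $r_\sigma\Vdash u_\sigma\subseteq\dot x$;
* $r_{\sigma^\frown a}\le r_\sigma$ for all $a\in L_l$;
* the nodes $u_{\sigma^\frown a}$, $a\in L_l$, are distinct proper extensions of $u_\sigma$ and form a binary antichain.

Its *root* is $(r_\emptyset,u_\emptyset)$. For $l\ge i$, its *$l$-block* is
$$b_l:u_{\sigma^\frown a}\mapsto a\qquad(\sigma\in\Sigma(i,l),\ a\in L_l).$$

By repeated use of (R2), any pair $(r,u)$ with $r\in R_\alpha$ and $r\Vdash u\subseteq\dot x$ is the root of an $\alpha$-scheme at any prescribed level.

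**(R3)** If $s\in G_\alpha$ and $s\le r{\restriction}\alpha$, a scheme with root $(r,u)$ can be changed into one with root $(s\wedge r,u)$ and the same nodes.

To see this, put $s_\emptyset=s$ and recursively choose $s_{\sigma^\frown a}\in G_\alpha$ below both $s_\sigma$ and $r_{\sigma^\frown a}{\restriction}\alpha$. Then replace $r_\sigma$ by $s_\sigma\wedge r_\sigma$.

**Step 2: prepared conditions.** Work in $V$, and let $\beta<\delta$. Call $r'\le p$ *$(\beta,i,u)$-prepared* if there is an array $\langle g_{l,t}:l\ge i,\ t\le l-i\rangle$ such that:

* $g_{l,t}$ is an $l$-block whose domain consists of proper extensions of $u$;
* $r'{\restriction}\beta$ forces that there is a $\beta$-scheme at level $i$ with root $(r',u)$ whose $l$-block belongs to $\{g_{l,t}:t\le l-i\}$ for every $l\ge i$.

Note that there is only one candidate, $g_{i,0}$, for the first block.

If $r\le p$ forces $u\subseteq\dot x$, then the $(\beta,i,u)$-prepared conditions are dense below $r$. Indeed, given $r''\le r$, take a generic $G_\beta$ containing $r''{\restriction}\beta$ and a $\beta$-scheme at level $i$ with root $(r'',u)$. Apply the Sacks property to $\langle b_{i+k}:k<\omega\rangle$. After replacing unsuitable guesses by empty blocks, we get an array in $V$. Choose $s\le r''{\restriction}\beta$ forcing that this array works for some scheme with root $(r'',u)$. By (R3), $s\wedge r''$ is prepared.

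**Step 3: the codebook.** Take a countable $N\prec H(\chi)$ containing the iteration, $p$, $\dot x$ and $\langle\alpha_k:k<\omega\rangle$. Fix in $N$ a $0$-scheme at level $0$ with root $(p,\emptyset)$, and let $e_{l,0}$ be its $l$-block.

Since $N$ is countable and $(2^l-1)/(l+1)^3\to\infty$, we can choose the remaining entries of a codebook $E$ so that:

$(*)$ If $\psi\in N$ and each $\psi(l)$ is a set of at most $(l+1)^3$ $l$-blocks, then $\psi(l)\subseteq E_l$ for almost all $l$.

From now on, $\alpha,\beta\in N\cap\delta$, and the generics $G_\alpha,G_\beta$ contain $N$-generic conditions. Then:

$(**)$ If $\psi\in N[G_\alpha]$ and each $\psi(l)$ is a set of at most $(l+1)^2$ $l$-blocks, then $\psi(l)\subseteq E_l$ for almost all $l$.

Indeed, the Sacks property and (F1) give $\varphi\in N$ with $\psi(l)\in\varphi(l)$ and $|\varphi(l)|\le l+1$. Take the union of those members of $\varphi(l)$ that are sets of at most $(l+1)^2$ $l$-blocks, and apply $(*)$.

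Let $\mathbf a$ be a run of length $i$ ending in $(u,j)$. Call $(r,\mathbf a)$ *$\alpha$-good* if $N[G_\alpha]$ contains an $\alpha$-scheme at level $i$ with root $(r,u)$ such that

* $b_i\subseteq e_{i,j}$, and
* for each $l>i$, the block $b_l$ is a subset of some member of $E_l$.

In that case $r\in N\cap R_\alpha$ and $r\Vdash u\subseteq\dot x$. The condition $p$, together with the run of length $0$, is $0$-good.

**Step 4: passing to a later stage.** Fix $d\in2^\omega\cap V$.

**Claim.** Suppose $\alpha<\beta$, the pair $(r,\mathbf a)$ is $\alpha$-good, and the output of $\mathbf a$ is an initial segment of $d$. Then in $V[G_\alpha]$ we can find $r'\le r$ in $N\cap R_\alpha$ and a run $\mathbf a'$ properly extending $\mathbf a$ such that:

* the output of $\mathbf a'$ is an initial segment of $d$;
* $(r',\mathbf a')$ is $\beta$-good whenever $G_\beta$ extends $G_\alpha$ and contains $r'{\restriction}\beta$.

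*Proof of the claim.* Let $\mathbf a$ have length $i_0$ and last index $j_{i_0}$. Let $\langle(r_\sigma,u_\sigma)\rangle\in N[G_\alpha]$ witness goodness, with blocks $b_l$.

For every $i\ge i_0$ and $\sigma\in\Sigma(i_0,i)$, use Step 2 and (R1) to choose a $(\beta,i,u_\sigma)$-prepared condition $r'_\sigma\le r_\sigma$ in $R_\alpha$, with array $g^\sigma\in V$. By elementarity we may take this whole family in $N[G_\alpha]$. By (F1), each $r'_\sigma$ and each $g^\sigma$ then lies in $N$. Put
$$h_{i,l,t}=\bigcup_{\sigma\in\Sigma(i_0,i)}g^\sigma_{l,t},\qquad
\psi(l)=\{h_{i,l,t}:i_0\le i\le l,\ t\le l-i\}.$$
Each $h_{i,l,t}$ is an $l$-block, by grafting. Also $\psi\in N[G_\alpha]$ and $|\psi(l)|\le(l+1)^2$. By $(**)$, fix $i>i_0$ such that $\psi(l)\subseteq E_l$ for all $l\ge i$.

For $i_0<l<i$, choose $j_l$ with $b_l\subseteq e_{l,j_l}$. Choose $j_i$ with $e_{i,j_i}=h_{i,i,0}$. Define $\sigma\in\Sigma(i_0,i)$ by
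$$\sigma(l)=(j_{l+1},d(l)).$$
Appending the pairs $(u_{\sigma\restriction[i_0,l)},j_l)$, $i_0<l\le i$, to $\mathbf a$ gives a run $\mathbf a'$ with output $d{\restriction}i$. Let $r'=r'_\sigma$.

Suppose $r'{\restriction}\beta\in G_\beta$. There is a $\beta$-scheme at level $i$ with root $(r',u_\sigma)$ whose blocks come from $g^\sigma$. By elementarity there is one in $N[G_\beta]$. Its $i$-block is
$$g^\sigma_{i,0}\subseteq h_{i,i,0}=e_{i,j_i}.$$
For $l>i$, its $l$-block is contained in some $h_{i,l,t}\in E_l$. So $(r',\mathbf a')$ is $\beta$-good. This proves the claim.

**Step 5: conclusion.** Start with the trivial $q_0$, with $r_0=p$, and with the run of length $0$. Apply the claim and (F2) alternately. We obtain $(N,P_{\alpha_k})$-generic conditions $q_k$ with $q_{k+1}{\restriction}\alpha_k=q_k$, and names $\dot r_k,\dot{\mathbf a}_k$, such that:

* $q_k$ forces that $(\dot r_k,\dot{\mathbf a}_k)$ is $\alpha_k$-good and that the output of $\dot{\mathbf a}_k$ is an initial segment of $d$;
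* $q_{k+1}$ forces that $\dot r_{k+1}\le\dot r_k$ and that $\dot{\mathbf a}_{k+1}$ properly extends $\dot{\mathbf a}_k$.

Let $q=\bigcup_kq_k\in P_\delta$, and let $G_\delta$ contain $q$. For $m\ge k$ we have $r_m\le r_k$ and $r_m{\restriction}\alpha_m\in G_{\alpha_m}$. By (F3), every $r_k$ belongs to $G_\delta$. In particular $p$ does.

Thus $\bigcup_k\mathbf a_k$ is an infinite run with output $d$ whose nodes are initial segments of $x$. A common extension of $p$ and $q$ therefore forces $\dot x\in[T_E]$ and $\rho_E(\dot x)=d$. Since $E$ was chosen before $d$, the pair $(T_E,\rho_E)$ is as required. ∎

## 4. Successor stages and Theorem B

The next proof makes a new real reveal information about the earlier generic. For particular iterations, this idea appears in [R] and [RS].

**Proposition 4.1.** Suppose $P$ has the Sacks property, $p$ forces that $\dot Q$ is $n$-steerable, and $(p,\dot q)$ forces that $\dot x$ is a real outside $V[G_P]$. Then $\dot x$ has an $n$-ary steering pair below $(p,\dot q)$ in $P*\dot Q$.

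*Proof.* Work in $V[G_P]$, where $p\in G_P$. Take an $n$-ary steering pair $(T,\pi)$ for $\dot x$ below $q$. Composing with a homeomorphism, regard $\pi$ as a map into $\prod_iL_i$.

By compactness, choose $0=m_0<m_1<\cdots$ so that $y{\restriction}m_{i+1}$ determines $\pi(y)(i)$ for $y\in[T]$. Then
$$b_i:y{\restriction}m_{i+1}\mapsto\pi(y)(i)\qquad(y\in[T])$$
is an $i$-block. Since $i+1\le2^i$, the Sacks property gives a codebook $E\in V$ and indices $j_i\in J_i$ with $b_i=e_{i,j_i}$ for all $i$.

Given $d\in2^\omega$, put $c(i)=(j_{i+1},d(i))$. Some extension of $q$ forces $\dot x\in[T]$ and $\pi(\dot x)=c$. It therefore forces that $\langle(\dot x{\restriction}m_i,j_i):i<\omega\rangle$ is a run with output $d$. So $(T_E,\rho_E)$ is a steering pair below $q$ in $V[G_P]$.

Choose $p'\le p$ forcing this for a specific $E\in V$. For each $d\in2^\omega\cap V$, a condition of the form $(p',\dot q_d)$ then witnesses the required property. ∎

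*Proof of Theorem B.* By Lemma 2.1, it suffices to prove by induction on $\gamma$ that $P_\gamma$ is $n$-steerable.

Let $p\Vdash\dot x\notin V$. Let $\beta\le\gamma$ be least such that some $p'\le p$ forces $\dot x\in V[G_\beta]$. Then $\beta>0$. Extend $p'$ to force $\dot x=\dot y$ for a $P_\beta$-name $\dot y$. By minimality, $p'{\restriction}\beta$ forces that $\dot y$ lies in no earlier extension.

By induction, every $P_\alpha$ with $\alpha<\beta$ has $n$-localization, and hence the Sacks property. Theorem 3.1 or Proposition 4.1 now gives an $n$-ary steering pair for $\dot y$ below $p'{\restriction}\beta$. If the conditions $q_c$ witness this, then the conditions $q_c\wedge p'$ witness the same for $\dot x$ below $p$. ∎

## 5. Proof of Theorem C

Case 1 is vacuous. In the other cases, fix $p$ forcing that $\dot x$ is a new real.

### Finite fusion

Fix a winning strategy for Generic below $p$. Consider a position at the beginning of round $i$ at which the strategy announces $k$, and choose $M>2k^2$. Since $\dot x$ is new, for each $r\le p$ we can fix extensions $r^0,\dots,r^{M-1}$ forcing pairwise incomparable initial segments of $\dot x$, all of length greater than $i$.

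For $a\in\{0,\dots,M-1\}^k$, let Antigeneric answer Generic's $l$-th move $r$ by $r^{a(l)}$. Let $v_l(a)$ be the corresponding initial segment.

Choose $a$ uniformly at random. Generic's $l$-th move depends only on $a{\restriction}l$. Hence, for every fixed node $w$,
$$\Pr[v_l(a)\subseteq w]\le1/M.$$
For independent $a$ and $b$, the probability that some $v_l(a)$ is comparable with some $v_{l'}(b)$ is therefore at most $2k^2/M<1$. So the round can be played in two ways such that each node obtained in one is incomparable with each node obtained in the other.

Repeating this gives a binary tree of plays according to the strategy. For nonempty $s\in2^{<\omega}$, let $F_s$ be the finite set of nodes obtained in the last round of the play indexed by $s$. Put
$$K_s=\{y:y\text{ extends a member of }F_t\text{ for every nonempty }t\subseteq s\}.$$
These sets are clopen, and $K_{s^\frown0}\cap K_{s^\frown1}=\emptyset$. The closed set $\bigcap_i\bigcup_{|s|=i}K_s$ has only finitely many initial segments of each length. So it equals $[T]$ for a finitely branching tree $T$.

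For $y\in[T]$, let $\pi(y)$ be the unique $c$ with $y\in\bigcap_iK_{c\restriction i}$. This map is continuous. A condition witnessing that Generic wins the play indexed by $c$ forces $\dot x\in[T]$ and $\pi(\dot x)=c$. This proves case 2.

### Definable forcings

By the Sacks property, we may assume $p\Vdash\dot x\in X$ for a compact set $X\subseteq\omega^\omega$. Let $\mathcal K$ be the space of nonempty compact subsets of $X$. Coding each $K$ by its tree $T_K$ of initial segments identifies $\mathcal K$ with a closed subset of $2^\omega$. Disjointness is an open relation on $\mathcal K$. Put
$$\mathrm{Pos}=\{K\in\mathcal K:\exists q\le p\ \ q\Vdash\dot x\in K\}.$$
A family is *linked* if any two of its members meet. A *Cantor family* is a continuous map $c\mapsto K_c$ from $2^\omega$ to $\mathcal K$ with pairwise disjoint values.

It suffices to find a Cantor family in $\mathrm{Pos}$. Indeed, $\bigcup_cK_c$ is then compact. The map sending the points of $K_c$ to $c$ has compact graph, so it is continuous, and it gives a steering pair.

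The next lemma is in the spirit of the theorems of Shelah [S2] and Veličković [V] on ccc forcings and the Sacks property.

**Lemma 5.1.** If $Q$ has the Sacks property, then $\mathrm{Pos}$ is not covered by countably many linked families.

*Proof.* Let $\mathcal C_j$, $j<\omega$, be linked. Their closures are linked, so assume they are closed. Define a name $\dot f$ as follows.

* If $\mathcal C_j$ has a finite member $F_j$, let $\dot f(j)$ be an initial segment of $\dot x$ that no member of $F_j$ extends.
* Otherwise, compactness gives $m_j$ such that $T_K$ has more than $j+1$ nodes of length $m_j$ for every $K\in\mathcal C_j$. Let $\dot f(j)=\dot x{\restriction}m_j$.

Take $q\le p$ and $\varphi$ with $|\varphi(j)|\le j+1$ and $q\Vdash\forall j\ \dot f(j)\in\varphi(j)$. We may assume that every member of $\varphi(j)$ is a node of the kind specified for $\dot f(j)$. Then
$$K=\{y\in X:\text{for every }j,\ y\text{ extends a member of }\varphi(j)\}$$
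belongs to $\mathrm{Pos}$. For each $j$, either $K$ misses $F_j$, or $T_K$ has at most $j+1$ nodes of length $m_j$. So $K$ belongs to no $\mathcal C_j$. ∎

We also need a tree form of Feng's open graph dichotomy [F], proved by the usual derivative argument.

**Lemma 5.2.** Let $S$ be a tree on $2\times\kappa$ whose projection is contained in $\mathcal K$. Let $M$ be an inner model of ZFC containing $S$ and $T_X$. Then one of the following holds.

1. The projection of $S$ contains a Cantor family, both in $M$ and in the universe.
2. The projection is covered by closed linked families $\mathcal C_s$, $s\in S$, each coded in $M$.

*Proof.* Let $W_s$ be the set of $K\in\mathcal K$ whose code extends the first coordinate of $s$. Call $s,t$ *apart* if every member of $W_s$ is disjoint from every member of $W_t$. This relation is absolute.

In $M$, put $S^0=S$. Obtain $S^{\xi+1}$ by removing from $S^\xi$ every node that does not have two apart proper extensions in $S^\xi$. Take intersections at limits.

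If the process stabilizes at a nonempty tree, repeatedly choosing apart extensions gives alternative 1. Otherwise, for $s\in S^\xi\setminus S^{\xi+1}$ put
$$\mathcal C_s=\bigcap_{m>|s|}\ \bigcup\{W_t:s\subseteq t\in S^\xi,\ |t|=m\}.$$
This set is closed and coded in $M$. It is linked, since two disjoint members would give apart extensions of $s$ in $S^\xi$. Given a branch of $S$, take a node $s$ on it that is removed at the earliest stage. The projection of that branch lies in $\mathcal C_s$. ∎

Suppose first that $Q=P_I$. By Borel reading of names for proper $P_I$ [Z2], we may assume that $p$ forces $\dot x=f(\dot x_{\rm gen})$ for a Borel function $f$. Then
$$K\in\mathrm{Pos}\iff p\cap f^{-1}(K)\notin I.\tag{1}$$

Suppose instead that $Q$ is a poset of reals. Extend $p$ to be $N$-generic for a countable elementary $N$ containing $Q$ and $\dot x$. Let $\Lambda=\{(r,u)\in N:r\Vdash u\subseteq\dot x\}$. Then $\Lambda$ is countable, and
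$$p\Vdash\dot x=\bigcup\{u:\exists r\in G\ (r,u)\in\Lambda\}.\tag{2}$$
Consequently,
$$K\in\mathrm{Pos}\iff\exists q\le p\ \forall(r,u)\in\Lambda\ \ (u\notin T_K\Rightarrow q\perp r).\tag{3}$$

**Cases (a) and (b).** By (3) or (1), $\mathrm{Pos}$ is analytic. Apply Lemma 5.2 with $\kappa=\omega$ and $M=V$. Lemma 5.1 excludes alternative 2.

**Case (c).** Formula (3) is $\Sigma^1_2(a)$ for some real $a$ that also codes $X$. If $\omega_1^{L[a]}<\omega_1$, apply Lemma 5.2 to the Shoenfield tree with $M=L[a]$. Only countably many closed families are coded in $M$, so Lemma 5.1 again excludes alternative 2.

Under the other assumption, let $V[g]$ be the collapse extension. The following statements are $\mathbf\Pi^1_2$, so they remain true in $V[g]$.

* The relation $\le$ is a preorder on $Q$.
* For every $m$, each $q\le p$ is compatible with some $r$ such that $(r,u)\in\Lambda$ for a node $u\in T_X$ of length $m$.
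* If $(r,u),(r',u')\in\Lambda$ and $u,u'$ are incomparable, then $r\perp r'$.
* For each $q\le p$ there are $(r,u),(r',u')\in\Lambda$ with $u,u'$ incomparable such that $q$ is compatible with each of $r,r'$.

Thus in $V[g]$ the expression in (2) still names a new element of $X$ below $p$, and (3) defines its positive sets.

Let $S\in V$ be the Shoenfield tree for (3) on $\omega_1^{V[g]}$. In both models it projects to the set defined by (3). Apply Lemma 5.2 in $V[g]$ with $M=V$. The reals of $V$ are countable there, so Lemma 5.1 excludes alternative 2. Alternative 1 gives the required Cantor family in $V$.

**Case (d).** By (1) or (3), $\mathrm{Pos}$ belongs to the given inner model. Feng [F] proved under AD that every open graph on a set of reals is countably chromatic or has a perfect clique. Apply this to disjointness on $\mathrm{Pos}$. Lemma 5.1 excludes countable chromatic number, and a perfect clique gives a Cantor family. ∎

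## 6. Proof of Theorem D

We first use a $\sigma$-closed forcing to add two ccc forcings of perfect sets, in the style of Jensen [J]. Their generic reals will be $s$ and $z$. The real that escapes localization records $s$ only at the coordinates where $z=1$.

### Chains

A *creature* on a nonempty finite interval $I$ is a pair $(B,Z)$. Here $B\subseteq\omega^I$ is finite and nonempty, and $Z\subseteq2^I$ consists of two functions differing exactly at $\max I$. We require:

* **(C1)** Distinct members of $B$ differ at $\max I$.
* **(C2)** If $j<\max I$ and the members of $Z$ take the value $1$ at $j$, then all members of $B$ agree at $j$.

The *size* of the creature is $|B|$. A *chain* $c$ is a sequence of creatures $(B_l,Z_l)$ on consecutive intervals $I_l$ partitioning $\omega$, with sizes tending to infinity. Its *cuts* are the numbers $\min I_l$. Chains exist: take $I_l=\{l\}$ and $|B_l|=l+1$.

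For cuts $m\le m'$, let $B^c[m,m')$ be the set of concatenations of members of the $B_l$ over $[m,m')$. Define $Z^c[m,m')$ similarly. For $t\in\omega^m$ and $w\in2^m$, put
$$C(c,t)=\{s\supseteq t:s{\restriction}I_l\in B_l\text{ whenever }\min I_l\ge m\},$$
$$D(c,w)=\{z\supseteq w:z{\restriction}I_l\in Z_l\text{ whenever }\min I_l\ge m\}.$$
These sets are compact. We write concatenation as juxtaposition.

Suppose $(\sigma,\tau)\in B^c[m,m')\times Z^c[m,m')$ and $k<\omega$. We can lengthen $\sigma,\tau$ within $c$ until we reach a creature $(B,Z)$ of size at least $k$. Then $(\sigma B,\tau Z)$ is a creature on an interval starting at $m$. We call this *closing $(\sigma,\tau)$ with size at least $k$*.

Write $d\le_mc$ if the following hold: $m$ is a cut of $d$; every cut of $d$ that is at least $m$ is a cut of $c$; and $C(d,t)\subseteq C(c,t)$ and $D(d,w)\subseteq D(c,w)$ for $t,w$ of length $m$. The same then holds at all later cuts of $d$. Let $\mathbb T$ be the set of chains, ordered by
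$$d\le^*c\iff\exists m\ \ d\le_mc.$$

If $d\le^*c$, replacing the creatures of $d$ below a sufficiently large cut by those of $c$ gives an equivalent condition that is $\le_0c$. We call this *splicing*.

The forcing $\mathbb T$ is $\sigma$-closed. Given a decreasing sequence $\langle c^i\rangle$, choose $0=m_0<m_1<\cdots$ so that $c^{i+1}\le_{m_{i+1}}c^i$ and all creatures of $c^i$ from $m_i$ on have size at least $i$. Using the creatures of $c^i$ on $[m_i,m_{i+1})$ gives a lower bound.

Let $H$ be $\mathbb T$-generic. In $V[H]$, let
$$P=\{C(c,t):c\in H\},\qquad Q=\{D(c,w):c\in H\},$$
both ordered by inclusion. Their generic filters determine reals $\dot s$ and $\dot z$.

A *rectangle* of $c$ is a pair $R(c,t,w)=(C(c,t),D(c,w))$, where $|t|=|w|=m$ is a cut of $c$. Its *subrectangles* at a later cut $m'$ are the finitely many $R(c,t\sigma,w\tau)$ with $\sigma\in B^c[m,m')$ and $\tau\in Z^c[m,m')$.

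For $c\in H$, the subrectangles at any one cut are predense below the rectangle. Since $H$ is directed, the rectangles $R(d,t,w)$ with $d\in H$ and $d\le_{|t|}c$ are dense in $P\times Q$. In particular, every condition has an extension inside a rectangle of $c$.

### The chain condition and reading of names

**Lemma 6.1.** Let $\langle O_i:i<\omega\rangle\in V[H]$ be a sequence of dense open subsets of $P\times Q$. There is $d\in H$ such that, for each $i$ and each rectangle of $d$, all its subrectangles at some cut belong to $O_i$.

*Proof.* Let $c$ force that the $\dot O_i$ are dense open. We build $d\le^*c$ forcing the conclusion.

At stage $k$, the creatures of $d$ have been defined below $m_k$, and we have a chain $c^k$ with a cut at $m_k$. Start with $m_0=0$ and $c^0=c$. Bookkeeping supplies a triple $(i,t,w)$ with $|t|=|w|\in\{m_0,\dots,m_k\}$, so that every such triple is eventually treated.

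List the finitely many extensions $(t',w')$ of $(t,w)$ through the creatures of $d$ up to $m_k$. We treat them in turn, maintaining a chain $c'$ and strings $\sigma,\tau$ through $c'$ from $m_k$ to a common cut. Initially $c'=c^k$ and the strings are empty.

To treat $(t',w')$, note that $c'$ forces $R(c',t'\sigma,w'\tau)\in P\times Q$. By density, there are $c''\le_mc'$ and extensions $\sigma',\tau'$ of $\sigma,\tau$ through $c'$ up to $m$ such that
$$c''\Vdash R(c'',t'\sigma',w'\tau')\in\dot O_i.$$
By splicing, assume that $c''$ agrees with $c'$ below $m$. Continue with $c'',\sigma',\tau'$.

When the list is exhausted, let $c^{k+1}=c'$ and close $(\sigma,\tau)$ in this chain with size at least $k$. This is the next creature of $d$, and it determines $m_{k+1}$.

In the end $d\le_{m_k}c^k$ for all $k$. For the triple treated at stage $k$, every subrectangle of $R(d,t,w)$ at $m_{k+1}$ lies inside one of the rectangles forced into $\dot O_i$. Since $\dot O_i$ is open, $d$ forces the conclusion. ∎

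Apply the lemma to the open set generated by a maximal antichain. The countably many rectangles of $d$ in that set are predense, so the antichain is countable. Hence $P\times Q$ is ccc. Therefore **$P$ is ccc and forces that $Q$ is ccc.**

Next let $\dot y$ be a $P\times Q$-name for a real, and apply the lemma to the sets of conditions deciding $\dot y(i)$. It follows that densely many rectangles $R(c,t,w)$ force
$$\dot y=f(\dot s,\dot z)$$
for a continuous $f:C(c,t)\times D(c,w)\to\omega^\omega$. The function $f$ lies in $V$, since $\mathbb T$ adds no reals. If $\dot y$ is a $P$-name, then $f$ does not depend on $z$.

### Localization in each step

Part (b) below is the argument of [RS] for Silver forcing, with a parameter added.

**Lemma 6.2.** Let $m=|t|=|w|$ be a cut of a chain $c$.

* (a) If $f:C(c,t)\to\omega^\omega$ is continuous, there are $d\le_mc$ and a set $C(d,t')\subseteq C(c,t)$ whose image lies in the set of branches of a binary tree.
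* (b) If $f:C(c,t)\times D(c,w)\to\omega^\omega$ is continuous, there is $d\le_mc$ such that, for every $s\in C(d,t)$, the tree of initial segments of $\{f(s,z):z\in D(d,w)\}$ is binary.

*Proof.* In both parts, $d$ agrees with $c$ below $m_0=m$. At stage $k$ we define its creature on an interval $[m_k,m_{k+1})$.

(a) If $f$ is constant on some $C(c,t')\subseteq C(c,t)$, take $d=c$. Assume there is no such $t'$.

We maintain a finite set $U$ of extensions of $t$ through $c$, all ending at one cut, and distinct nodes $u(t')$, $t'\in U$. These nodes form a binary antichain, and every member of $f[C(c,t')]$ extends $u(t')$. Initially $U=\{t\}$ and $u(t)=\emptyset$.

We can *double* $U$ as follows. Start with empty strings $\sigma_0,\sigma_1$ and treat each $t'\in U$ in turn. Choose $s_e\in C(c,t'\sigma_e)$, $e<2$, with $f(s_0)\ne f(s_1)$. Lengthen the $\sigma_e$ along the $s_e$ to a common cut so large that the two images $f[C(c,t'\sigma_e)]$ lie above incomparable nodes. At the end, replace $U$ by $\{t'\sigma_e:t'\in U,\ e<2\}$, with these new nodes. The new antichain is obtained by binary grafting.

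At stage $k$, double $k+1$ times. This produces $2^{k+1}$ strings starting at $m_k$. Lengthen them within $c$ up to a creature $(B,Z)$, on an interval $I$, with $|B|\ge2^{k+1}$. Append distinct members of $B$ to distinct strings, and call the resulting set $B'$. Lengthen the members of $U$ accordingly.

Let $\tau\in Z^c[m_k,\min I)$ take the value $0$ at the last point of every interval of $c$ in its domain. Then $(B',\tau Z)$ satisfies (C1) by construction. It also satisfies (C2). Indeed, any $j<\max I$ at which $\tau Z$ has value $1$ is a non-final point of an interval of $c$, so (C2) for $c$ applies there. Take this as the next creature of $d$.

The nodes $u(t')$ from all stages generate a binary tree, and its branches include $f[C(d,t)]$.

(b) Let $U_k$ and $W_k$ be the finite sets of extensions of $t$ and $w$ through $d$ up to $m_k$. We find strings $\sigma,\tau$ through $c$, from $m_k$ to a common cut, and an integer $h_k$ larger than the earlier ones, such that for every $t'\in U_k$:

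1. For each $w'\in W_k$, the value $f(s,z){\restriction}h_k$ is constant on $C(c,t'\sigma)\times D(c,w'\tau)$.
2. If $w_0,w_1\in W_k$ give the same constant, then $f(s,w_0\tau y)=f(s,w_1\tau y)$ for all $s\in C(c,t'\sigma)$ and all tails $y$ with $w_0\tau y\in D(c,w_0\tau)$.

To do this, treat the triples $(t',w_0,w_1)$ in turn. If the equality in 2 fails for some $s,y$, lengthen $\sigma,\tau$ along $s,y$ until continuity fixes a disagreement at some coordinate. If the equality holds, it persists under lengthening. Then choose $h_k$ above all these coordinates, and lengthen further to obtain 1. Close $(\sigma,\tau)$ with size at least $k$ to get the next creature of $d$.

Fix $s\in C(d,t)$. For $z\in D(d,w)$, property 1 shows that $f(s,z){\restriction}h_k$ depends only on $z{\restriction}m_k$. In particular, the tree has one node of length $h_0$.

Let $v$ be a node of length $h_k$, and fix $w_0\in W_k$ producing it. By property 2, every value $f(s,z)$ extending $v$ equals $f(s,z')$ for some $z'\in D(d,w)$ extending $w_0$. There are only two possibilities for $z'{\restriction}m_{k+1}$. So $v$ has at most two extensions of length $h_{k+1}$, and the tree is binary. ∎

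By splicing, the chains supplied by either part of the lemma are dense below $c$ in $\mathbb T$. So if $c\in H$, we may take $d\in H$.

Part (a) and the reading of names show that $P$ has 2-localization over $V[H]$. Hence $Q_0=\mathbb T*\dot P$ is proper and has 2-localization over $V$.

The conclusion of part (b) is absolute, so it applies to the generic real $s$. The resulting binary tree belongs to $V[H][s]$. Hence $Q_0$ forces that $Q_1=Q$ is ccc and has 2-localization.

### Failure in the composite

Define
$$\dot x(j)=\dot z(j)\cdot(\dot s(j)+1).$$
Suppose a rectangle $R(c,t,w)$ with $c\in H$ forces $\dot x\in[T]$, where $T$ is a $k$-ary tree of $V$. Passing to a subrectangle, assume that the creature $(B,Z)$ of $c$ starting at $|t|$ has size greater than $k$. Let $I$ be its interval, and let $\tau\in Z$ end in $1$.

For each $\sigma\in B$, the condition $R(c,t\sigma,w\tau)$ decides $\dot x{\restriction}(\max I+1)$. By (C2), the decided sequences agree below $\max I$. By (C1), they are pairwise different at $\max I$. Thus $T$ has a node with more than $k$ immediate successors, a contradiction. This proves Theorem D. ∎
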